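\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\dC}{\mathbb C}\newcommand{\dR}{\mathbb R}\newcommand{\dN}{\mathbb N}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\Dm}{\mathcal D_{\max}}\newcommand{\bd}{\mathsf b}
\newcommand{\wA}{\widetilde A}
\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

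\begin{document}
\title[Linearization of elliptic boundary value problems]
{Selfadjoint linearization of elliptic boundary value problems with arbitrary holomorphic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order elliptic problems whose boundary condition depends on a spectral parameter $\lambda$ in an arbitrary open set $\cD\subset\dC$ symmetric about the real axis. Such a problem has a selfadjoint linearization in a Krein space if and only if the boundary condition is holomorphic and symmetric in $\lambda$. No growth, representation or invertibility hypothesis is needed. The linearization has the same spectral data as the problem at every point of $\cD$, and it can be chosen minimal, with the least possible positive and negative indices. The proof rests on a global realization theorem: every symmetric holomorphic family of linear relations is the Weyl family of a minimal boundary relation, and also of an ordinary boundary triple for a densely defined symmetric operator in a Krein space.
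\end{abstract}

\maketitle

\section{Introduction}

On a bounded domain $\Omega\subset\dR^n$, $n>1$, with $C^\infty$-boundary we study a formally symmetric, uniformly elliptic expression
\begin{equation}\label{ell}
\ell=-\sum_{j,k=1}^n\partial_j\,a_{jk}\,\partial_k+a
\end{equation}
with coefficients in $C^\infty(\overline\Omega)$, under a boundary condition that changes with the spectral parameter. For $g\in L^2(\Omega)$ and $\lambda$ in an open set $\cD\subset\dC$ one looks for $f\in L^2(\Omega)$ with
\begin{equation}\label{bvpint}
(\ell-\lambda)f=g,\qquad
\Bigl\{\iota_-f|_{\partial\Omega},\ \iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}\Bigr\}\in\tau(\lambda).
\end{equation}
The function $f_D$ is the component of $f$ in the domain of the Dirichlet operator $T_D$, the maps $\iota_\pm$ identify $H^{\pm1/2}(\partial\Omega)$ with $L^2(\partial\Omega)$, and $\tau(\lambda)$ is a linear relation in $L^2(\partial\Omega)$. Every realization of $\ell$ between the minimal and the maximal operator is described by a condition of this form. We ask when the whole family of problems \eqref{bvpint} is governed by one selfadjoint operator $\wA$ in a larger Krein space $L^2(\Omega)\times\cK$.

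The $\lambda$-linear case goes back to J.~Ercolano and M.~Schechter \cite{ES65}. A general construction was given by J.~Behrndt in \cite[Theorem 4.2]{B} under two hypotheses. First, the values of $\tau$ are bounded operators and $\tau$ has a minimal representation
\begin{equation}\label{rep}
\tau(\lambda)=\RE\tau(\lambda_0)+\gamma_0^+\bigl((\lambda-\RE\lambda_0)+(\lambda-\lambda_0)(\lambda-\bar\lambda_0)(A_0-\lambda)^{-1}\bigr)\gamma_0
\end{equation}
on a nonreal open set $\cO\cup\cO^*$, where $A_0$ is a selfadjoint relation in a Krein space. Second, $M(\mu)+\tau(\mu)$ is boundedly invertible for some $\mu\in\cO$, where $M$ is the Weyl function of $\ell$. The resulting operator $\wA$ solves \eqref{bvpint} at those points of $\cO\cup\cO^*$ where $M+\tau$ is boundedly invertible. In general its exit space $\cK$ is not minimal.

The first hypothesis is the essential one. For an arbitrary holomorphic function, representations \eqref{rep} are known on relatively compact subsets of the domain of holomorphy, in a space which depends on the subset \cite{A84,DLS87a,J05}. The corresponding description of exit space extensions in \cite{DLS87b} is local as well. Global representations are known for generalized Nevanlinna functions \cite{KL77} and definitizable functions \cite{J00}. More recently they were obtained for scalar functions of bounded type, by C.~Emmel and A.~Luger \cite{EL23} and, in minimal form, by Emmel \cite{E24}. For relation-valued $\tau$ there are realization theorems for Nevanlinna families \cite{DHMS06} and generalized Nevanlinna families \cite{BDHS11}; see also \cite{BK07,D99} for related resolvent formulas. B.~\'Curgus and A.~Dijksma \cite{CD26} treat linearization and spectral equivalence for polynomial boundary conditions and finite defect numbers. To our knowledge, all global selfadjoint results so far restrict the growth or the sign structure of $\tau$.

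Our main result, Theorem~\ref{main}, shows that no such restriction is needed. Let $\cD$ be any open set symmetric about $\dR$. Then \emph{\eqref{bvpint} has a selfadjoint linearization on $\cD$ if and only if $\tau$ is holomorphic and $\tau(\bar\lambda)=\tau(\lambda)^*$}. Linearizations are defined in Definition~\ref{lindef}. A single operator $\wA$ then serves for all $\lambda\in\cD$, including real points and Dirichlet eigenvalues. It reproduces the solvability, the Fredholm properties and the Jordan chains of the problem. For $\lambda\in\cD\cap\rho(T_D)$ the invertibility of $M(\lambda)+\tau(\lambda)$ is necessary and sufficient for $\lambda\in\rho(\wA)$, and then
\begin{equation}\label{sol}
f=P_{L^2}(\wA-\lambda)^{-1}\!\upharpoonright_{L^2}g=(T_D-\lambda)^{-1}g-\gamma(\lambda)\bigl(M(\lambda)+\tau(\lambda)\bigr)^{-1}\gamma(\bar\lambda)^*g,
\end{equation}
where $\gamma$ is the $\gamma$-field of $\ell$. The exit space can be chosen minimal, and its indices are then optimal. A minimal linearization is unique up to unitary equivalence if one of these indices is finite. Without this condition uniqueness fails, already for $\lambda$-linear problems.

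The main step is Theorem~\ref{real}, which realizes every symmetric holomorphic family as a Weyl family on all of $\cD$. In particular, every symmetric holomorphic operator function has a minimal representation \eqref{rep} on its entire domain. It is also the Weyl function of an ordinary boundary triple, whereas \cite[Theorem 3.1]{B} provides a generalized one on $\cO\cup\cO^*$.

Several ingredients of the proof are known. Models built from multiplication and difference quotient operators are classical; see \cite{BHS08,E24}, and \cite{AKS11} for a coordinate free approach to passive systems. Reproducing kernel Krein spaces were obtained locally from a Gram operator in a Hardy space by D.~Alpay \cite{Al91}. The lifting of bounded operators to such spaces is due to A.~Dijksma, H.~Langer and H.~de~Snoo \cite{DLS87b}, and the coupling argument is that of \cite{BK07,DHMS09}. Linearizations on arbitrary open sets, without symmetry, appear in \cite{dB78}; see also \cite{GKL78}. The new point is to carry out the Gram operator construction in a Bergman space of sections of the quotient bundle defined by $\tau$, with a weight adapted to $\tau$. All difference quotient operators are bounded in this space at the same time.

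Section~\ref{sec2} introduces holomorphic families and boundary relations. Section~\ref{sec3} contains the realization theorem and the discussion of uniqueness. In Section~\ref{sec4} we prove the main theorem, characterize compressed resolvents, and treat Robin conditions as an example.

\section{Boundary relations and Weyl families in Krein spaces}\label{sec2}

Throughout, $\cD\subset\dC$ is a nonempty open set which is symmetric about $\dR$. It may be unbounded or disconnected and may meet $\dR$. Inner products are linear in the first argument. For a Krein space $(\cK,[\cdot,\cdot])$, norms refer to a fixed fundamental symmetry, $^+$ denotes the adjoint, and $\kappa_\pm(\cK)\in\dN_0\cup\{\infty\}$ are the positive and negative indices.

\begin{lemma}\label{hol}
Let $L(\lambda)$, $\lambda\in\cD$, be subspaces of a Hilbert space $Z$. The following conditions, each required near every point of $\cD$, are equivalent.
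\begin{enumerate}
\item[(a)] $L(\lambda)=\ran P(\lambda)$, where $P$ is a holomorphic function whose values are bounded projections.
\item[(b)] $L(\lambda)=\ker C(\lambda)$, where $C$ is holomorphic and $C(\lambda)\in\cL(Z,Y)$ is onto a Hilbert space $Y$.
\item[(c)] $L(\lambda)=\ran\Phi(\lambda)$, where $\Phi$ is holomorphic and $\Phi(\lambda)\in\cL(Y,Z)$ is bounded below.
\end{enumerate}
Locally, $C$ has a holomorphic right inverse $C^r$ and $\Phi$ a holomorphic left inverse $\Phi^l$.
\end{lemma}

\begin{proof}
Near $\lambda_0$ put
\[
C^r(\lambda)=C(\lambda_0)^*\bigl(C(\lambda)C(\lambda_0)^*\bigr)^{-1},\qquad
\Phi^l(\lambda)=\bigl(\Phi(\lambda_0)^*\Phi(\lambda)\bigr)^{-1}\Phi(\lambda_0)^*.
\]
Then (b) and (c) imply (a), with $P=I-C^rC$ and $P=\Phi\Phi^l$. Given (a), let $P_0=P(\lambda_0)$. The operator $U=PP_0+(I-P)(I-P_0)$ is invertible near $\lambda_0$ and $UP_0=PU$. Take $C=(I-P_0)U^{-1}$, as a map onto $\ker P_0$, and $\Phi=U\!\upharpoonright\!\ran P_0$.
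\end{proof}

A family with these properties is called \emph{holomorphic}. For graphs of closed operators this is the notion of \cite[VII.1.2]{K}.

Let $\cG$ be a Hilbert space and put
\[
\cE=\cG\times\cG,\qquad J\{x,x'\}=\{x',-x\},\qquad\omega(e,d)=(Je,d),\quad e,d\in\cE.
\]
Then $J$ is unitary and $\omega(d,e)=-\overline{\omega(e,d)}$. The adjoint of a relation $\Theta\subset\cE$ is
\begin{equation}\label{adj}
\Theta^*=\{d\in\cE:\omega(e,d)=0\text{ for all }e\in\Theta\}=J\Theta^\perp.
\end{equation}

\begin{definition}
The class $\cS(\cD,\cG)$ consists of all holomorphic families $\tau(\lambda)\subset\cE$, $\lambda\in\cD$, with $\tau(\bar\lambda)=\tau(\lambda)^*$. For such a family, $\kappa_+(\tau)$ and $\kappa_-(\tau)$ are the suprema of the numbers of positive and of negative eigenvalues of the Hermitian matrices
\begin{equation}\label{pick}
\Bigl(\frac{\omega(e_j,e_k)}{\lambda_j-\bar\lambda_k}\Bigr)_{j,k=1}^m,\qquad m\in\dN,\quad e_j\in\tau(\lambda_j),\quad\lambda_j\ne\bar\lambda_k\text{ for all }j,k.
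\end{equation}
\end{definition}

Operators are identified with their graphs. Thus $\cS(\cD,\cG)$ contains all holomorphic functions $\tau:\cD\to\cL(\cG)$ with $\tau(\bar\lambda)=\tau(\lambda)^*$, and for these $\kappa_\pm(\tau)$ count the positive and negative squares of the kernel $(\tau(\lambda)-\tau(\mu)^*)/(\lambda-\bar\mu)$.

For a Krein space $\cK$ consider on $\cK\times\cK\times\cE$ the form
\[
\Xi\bigl((k,k',e),(h,h',d)\bigr)=[k',h]-[k,h']-\omega(e,d),
\]
and write $L^\circ$ for the $\Xi$-orthogonal companion of a subspace $L$. Boundary relations were introduced in \cite{DHMS06} and, for Krein spaces, in \cite{BK07}.

\begin{definition}
A subspace $\Gamma\subset\cK\times\cK\times\cE$ is a \emph{boundary relation} if $\Gamma=\Gamma^\circ$. Its \emph{Weyl family} is
\[
\tau(\lambda)=\{e\in\cE:(k,\lambda k,e)\in\Gamma\text{ for some }k\in\cK\},\qquad\lambda\in\cD.
\]
We call $\Gamma$ \emph{regular} on $\cD$ if for every $\lambda\in\cD$ the map $(k,k',e)\mapsto k'-\lambda k$ takes $\Gamma$ onto $\cK$. We call it \emph{minimal} if the vectors $k$ with $(k,\lambda k,e)\in\Gamma$ for some $\lambda\in\cD$, $e\in\cE$, span a dense subspace of $\cK$.
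\end{definition}

We view $\Gamma$ as a relation from $\cK\times\cK$ to $\cE$. Its kernel
\[
S=\{\{k,k'\}:(k,k',0)\in\Gamma\}=(\dom\Gamma)^+
\]
is a closed symmetric relation. If $\Gamma$ is the graph of a surjective map $(\Gamma_0,\Gamma_1):S^+\to\cE$, then $\{\cG,\Gamma_0,\Gamma_1\}$ is an \emph{ordinary boundary triple} for $S^+$. The generalized boundary triples of \cite[Section 2]{B} are also boundary relations. They are regular on $\rho(\ker\Gamma_0)$.

\begin{proposition}\label{weyl}
Let $\Gamma$ be a boundary relation which is regular on $\cD$, and let $\tau$ be its Weyl family.
\begin{enumerate}
\item[(i)] $\tau\in\cS(\cD,\cG)$. For $e\in\tau(\lambda)$ there is exactly one $k=:\gamma_\tau(\lambda)e$ with $(k,\lambda k,e)\in\Gamma$. Locally, $\gamma_\tau(\lambda)$ is the restriction to $\tau(\lambda)$ of a holomorphic $\cL(\cE,\cK)$-valued function, and
\begin{equation}\label{gram}
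(\lambda-\bar\mu)[\gamma_\tau(\lambda)e,\gamma_\tau(\mu)d]=\omega(e,d),\qquad e\in\tau(\lambda),\ d\in\tau(\mu).
\end{equation}
\item[(ii)] $\kappa_\pm(\cK)\ge\kappa_\pm(\tau)$.
\item[(iii)] If $\Gamma$ is minimal, then $\kappa_\pm(\cK)=\kappa_\pm(\tau)$ and $S$ is an operator. Moreover, if an open set $\cU\subset\cD$ meets every component of $\cD$, then the spaces $\ran\gamma_\tau(\lambda)$, $\lambda\in\cU$, span a dense subspace of $\cK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $N(\lambda)=\{(k,k',e)\in\Gamma:k'=\lambda k\}$. By regularity and Lemma~\ref{hol}(b), this is a holomorphic family in the Hilbert space $\Gamma$. For $(k,\lambda k,e)\in N(\lambda)$ and $(h,h',d)\in\Gamma$ the equality $\Xi=0$ reads
\begin{equation}\label{basic}
[k,h'-\bar\lambda h]=-\omega(e,d).
\end{equation}
Regularity at $\bar\lambda$ and the open mapping theorem give $\|k\|\le c_\lambda\|e\|$. In particular $k$ is determined by $e$. Parametrize $N(\lambda)$ locally as in Lemma~\ref{hol}(c), by
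\[
y\mapsto(\Phi_1(\lambda)y,\lambda\Phi_1(\lambda)y,\Phi(\lambda)y).
\]
The estimate shows that $\Phi(\lambda)$ is bounded below, and its range is $\tau(\lambda)$. Hence $\tau$ is holomorphic, and $\gamma_\tau(\lambda)$ is the restriction of $\Phi_1(\lambda)\Phi^l(\lambda)$.

Identity \eqref{gram} is a special case of \eqref{basic}, and it gives $\tau(\lambda)\subset\tau(\bar\lambda)^*$. Conversely, let $e\in\tau(\bar\lambda)^*$. The antilinear functional $(h,h',d)\mapsto-\omega(e,d)$ on $\Gamma$ vanishes on $N(\bar\lambda)$. It therefore factors continuously through the surjection $(h,h',d)\mapsto h'-\bar\lambda h$, so \eqref{basic} holds on $\Gamma$ for some $k\in\cK$. Thus $(k,\lambda k,e)\in\Gamma^\circ=\Gamma$ and $e\in\tau(\lambda)$.

(ii) By \eqref{gram}, the matrices \eqref{pick} are Gram matrices of vectors in $\cK$.

(iii) Let $P$ be as in Lemma~\ref{hol}(a) for $\tau$. By (i), $\gamma_\tau(\lambda)P(\lambda)$ is holomorphic. A basis of a finite dimensional definite subspace of $\cK$ can be approximated by finite sums of vectors $\gamma_\tau(\lambda_j)e_j$. After a small change of the $\lambda_j$ and $e_j$ we may assume $\lambda_j\neq\bar\lambda_k$ for all $j,k$. The Gram matrix of the approximating vectors is still definite, whence $\kappa_\pm(\cK)\le\kappa_\pm(\tau)$.

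If $(0,k',0)\in\Gamma$, then $k'$ is orthogonal to every $\ran\gamma_\tau(\lambda)$ by \eqref{basic}, so $k'=0$.

Finally, let $v$ be orthogonal to $\ran\gamma_\tau(\lambda)$ for $\lambda\in\cU$. The set of points near which this orthogonality holds is open. It is closed in $\cD$ by the identity theorem, applied to $[\gamma_\tau(\lambda)P(\lambda)e,v]$. Hence it is all of $\cD$, and $v=0$.
\end{proof}

\section{Realization of holomorphic families as Weyl families}\label{sec3}

The following theorem contains the converse of Proposition~\ref{weyl}(i). Its proof occupies Sections~\ref{sec31}--\ref{sec33}.

\begin{theorem}\label{real}
For a family $\tau(\lambda)$, $\lambda\in\cD$, of linear relations in $\cG$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\tau\in\cS(\cD,\cG)$.
\item[(ii)] $\tau$ is the Weyl family of a minimal boundary relation in a Krein space which is regular on $\cD$.
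\item[(iii)] $\tau$ is the Weyl family of an ordinary boundary triple, regular on $\cD$, for the adjoint of a densely defined closed symmetric operator in a Krein space.
\end{enumerate}
\end{theorem}

In general (ii) and (iii) cannot be achieved by the same realization. For a constant family $\kappa_\pm(\tau)=0$, so minimality forces $\cK=\{0\}$.

\subsection{A Bergman space of sections}\label{sec31}

Let $\tau\in\cS(\cD,\cG)$ and let $Q_z$ be the orthogonal projection in $\cE$ onto $\tau(z)^\perp$. By \eqref{adj}, $J$ maps $\tau(z)^\perp$ isometrically onto $\tau(\bar z)$. Hence
\begin{equation}\label{dual}
\begin{gathered}
\omega(Q_ze,d)=\omega(e,d),\qquad e\in\cE,\ d\in\tau(\bar z),\\
\|Q_ze\|=\max\{|\omega(e,d)|:d\in\tau(\bar z),\ \|d\|\le1\},
\end{gathered}
\end{equation}
and
\begin{equation}\label{compl}
\omega(e,d)=0,\qquad e\in\tau(z)^\perp,\ d\in\tau(\bar z)^\perp.
\end{equation}

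A \emph{section} is a function $u:\cD\to\cE$ which is locally of the form $u(z)=Q_zv(z)$ with $v$ holomorphic. A \emph{chart} is a disc on which $\tau=\ker C$ as in Lemma~\ref{hol}(b) and on which $C^r$ exists. On a chart $Q_z=C(z)^*(C(z)C(z)^*)^{-1}C(z)$ is continuous and $C(z)Q_z=C(z)$. The formulas
\[
\varphi(z)=C(z)u(z),\qquad u(z)=Q_zC^r(z)\varphi(z)
\]
identify sections on the chart with holomorphic $Y$-valued functions, and $\|u(z)\|$ and $\|\varphi(z)\|$ are comparable on compact subsets. In particular, sections are continuous, and a section which vanishes at $\lambda$ can be divided by $z-\lambda$.

For $\lambda\in\cD$ and $e\in\tau(\lambda)$ we can therefore define the section
\begin{equation}\label{kern}
k_{\lambda,e}(z)=\frac{Q_ze}{\lambda-z}.
\end{equation}
If $\lambda$ and $z$ lie in the same chart, then $C(z)k_{\lambda,e}(z)=\frac{C(z)-C(\lambda)}{\lambda-z}\,e$. It follows that $k_{\lambda,e}(z)$ is jointly continuous in $(\lambda,e,z)$. It also follows that $\|k_{\lambda,e}(z)\|\le c_F\|e\|$ for $\lambda,z$ in a compact set $F\subset\cD$.

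Choose compact sets $F_1\subset F_2\subset\dots$, symmetric about $\dR$, whose interiors cover $\cD$, and put $F_0=\emptyset$. We may assume $1\le c_{F_1}\le c_{F_2}\le\dots$. Let $c(z)=c_{F_n}$ for $z\in F_n\setminus F_{n-1}$. Then $c$ is locally bounded, $c(\bar z)=c(z)\ge1$, and
\begin{equation}\label{bound}
\|k_{\lambda,e}(z)\|\le c(\lambda)c(z)\|e\|,\qquad\lambda,z\in\cD,\ e\in\tau(\lambda).
\end{equation}
Let $m$ be the measure on $\cD$ with density $\pi^{-1}c(z)^{-2}\exp(-|z|^2)$ with respect to area, so that $\int c^2\,dm\le1$. Let $X$ be the space of sections with
\[
\|u\|_X^2=\int_\cD\|u(z)\|^2\,dm(z)<\infty.
\]
The density of $m$ is locally bounded away from zero. The mean value inequality in charts shows that the evaluations $u\mapsto u(z)$ are locally uniformly bounded on $X$ and that $X$ is a Hilbert space. It contains the sections $z\mapsto Q_ze$, $e\in\cE$, with norm at most $\|e\|$. By \eqref{bound} it also contains $k_{\lambda,e}$, and
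\begin{equation}\label{knorm}
\|k_{\lambda,e}\|_X\le c(\lambda)\|e\|.
\end{equation}

For $\mu\in\cD$ and $d\in\tau(\mu)$ define $x_{\mu,d}\in X$ by
\[
(u,x_{\mu,d})_X=\omega(u(\bar\mu),d),\qquad u\in X.
\]
By \eqref{dual} and the continuity of sections, these vectors span a dense subspace of $X$, even if one value of $\mu$ is omitted.

\begin{lemma}\label{GR}
\begin{enumerate}
\item[(i)] There is a selfadjoint operator $G\in\cL(X)$ with $Gx_{\lambda,e}=k_{\lambda,e}$ for all $\lambda\in\cD$ and $e\in\tau(\lambda)$.
\item[(ii)] For every $\lambda\in\cD$ the formula
\[
(R_\lambda u)(z)=\frac{u(z)-Q_zu(\lambda)}{z-\lambda}
\]
defines an operator $R_\lambda\in\cL(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\begin{equation}\label{sym}
(k_{\lambda,e},x_{\mu,d})_X=(x_{\lambda,e},k_{\mu,d})_X.
\end{equation}
Indeed, for $\lambda\ne\bar\mu$ both sides equal $\omega(e,d)/(\lambda-\bar\mu)$. For $\lambda=\bar\mu$ replace $(\lambda,e)$ by $(\lambda',(I-Q_{\lambda'})e)$, let $\lambda'\to\lambda$, and use the joint continuity of \eqref{kern}.

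Consider finite sums $x=\sum_jx_{\lambda_j,e_j}$ and $k=\sum_jk_{\lambda_j,e_j}$. For $d\in\tau(\bar z)$, \eqref{sym} and \eqref{knorm} give
\[
|\omega(k(z),d)|=|(k,x_{\bar z,d})_X|=|(x,k_{\bar z,d})_X|\le c(z)\|d\|\,\|x\|_X.
\]
By \eqref{dual}, $\|k(z)\|\le c(z)\|x\|_X$, and so $\|k\|_X\le\|x\|_X$. Thus $x\mapsto k$ is a well defined contraction on a dense subspace. Its closure is selfadjoint by \eqref{sym}.

(ii) The section $v(z)=u(z)-Q_zu(\lambda)$ vanishes at $\lambda$, and $\|v\|_X\le\mathrm{const}\,\|u\|_X$. Let $\Delta$ be a closed disc with center $\lambda$ and radius $r$ inside a chart. Outside $\Delta$ we have $\|(R_\lambda u)(z)\|\le\|v(z)\|/r$. Inside $\Delta$, the maximum principle for $C(z)v(z)/(z-\lambda)$ gives
\[
\|(R_\lambda u)(z)\|\le\mathrm{const}\,\max_{\zeta\in\partial\Delta}\|v(\zeta)\|\le\mathrm{const}\,\|v\|_X.
\]
As $m$ is finite, $R_\lambda$ is bounded.
\end{proof}

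\subsection{Realization by minimal boundary relations}\label{sec32}

The next lemma is a form of the lifting theorem of \cite{DLS87b}, which extends a classical result of M.G.~Krein. We include the short proof.

\begin{lemma}\label{lift}
Let $G$ be a bounded selfadjoint operator in a Hilbert space $X$. Then $\cK=\ran|G|^{1/2}$, with
\[
[\,|G|^{1/2}x,|G|^{1/2}y\,]=((\sgn G)x,y)_X,\qquad x,y\in\overline{\ran G},
\]
is a Krein space which is continuously embedded in $X$. The map $G:X\to\cK$ is bounded with dense range, and
\begin{equation}\label{repr}
[u,Gx]=(u,x)_X,\qquad u\in\cK,\ x\in X.
\end{equation}
If $R,B\in\cL(X)$ and $RG=GB$, then $R$ restricts to a bounded operator in $\cK$.
\end{lemma}

\begin{proof}
The operator $|G|^{1/2}$ maps $\overline{\ran G}$ bijectively onto $\cK$, and $\sgn G$ is a selfadjoint unitary operator in $\overline{\ran G}$. Together with $G=|G|^{1/2}(\sgn G)|G|^{1/2}$ this gives all assertions but the last. If $RG=GB$, then
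\[
(R|G|R^*)^2\le\|R\|^2RG^2R^*=\|R\|^2GBB^*G\le\|R\|^2\|B\|^2G^2.
\]
The square root is operator monotone, so $R|G|R^*\le\|R\|\|B\|\,|G|$. By Douglas' factorization lemma \cite{Do66}, $R|G|^{1/2}=|G|^{1/2}W$ for some $W\in\cL(X)$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}, {\rm (i)$\Rightarrow$(ii)}]
Let $\cK$ be the Krein space associated by Lemma~\ref{lift} with the operator $G$ of Lemma~\ref{GR}. Its elements are sections. The vectors $k_{\mu,d}$ span a dense subspace of $\cK$, even if one value of $\mu$ is omitted, and by \eqref{repr}
\begin{equation}\label{rk}
[u,k_{\mu,d}]=\omega(u(\bar\mu),d),\qquad u\in\cK,\ d\in\tau(\mu).
\end{equation}
We claim that
\begin{equation}\label{model}
\Gamma=\bigl\{(u,u',e)\in\cK\times\cK\times\cE:u'(z)-zu(z)=Q_ze\text{ for all }z\in\cD\bigr\}
\end{equation}
has the required properties. Here $u'$ is just a second element of $\cK$, not a derivative.

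\smallskip\noindent{\bf Step 1.}
Put $\hat k_{\mu,d}=(k_{\mu,d},\mu k_{\mu,d},d)$, and let $\Gamma_{\rm f}$ be the linear span of all these elements. By \eqref{kern}, $\Gamma_{\rm f}\subset\Gamma$. By \eqref{rk} and \eqref{dual},
\[
\Xi\bigl((u,u',e),\hat k_{\mu,d}\bigr)=\omega\bigl(u'(\bar\mu)-\bar\mu u(\bar\mu)-Q_{\bar\mu}e,\ d\bigr),
\]
and therefore $\Gamma=\Gamma_{\rm f}^\circ$. In particular $\Gamma$ is closed and $\Xi$ vanishes on $\Gamma_{\rm f}\times\Gamma_{\rm f}$.

If $(u,\lambda u,e)\in\Gamma$, then $(\lambda-z)u(z)=Q_ze$. Setting $z=\lambda$ gives $e\in\tau(\lambda)$, and hence $u=k_{\lambda,e}$. So the elements of $\Gamma$ of the form $(u,\lambda u,e)$ are exactly the $\hat k_{\lambda,e}$ with $e\in\tau(\lambda)$.

\smallskip\noindent{\bf Step 2.}
We show that $R_\lambda$ is bounded in $\cK$ for each $\lambda\in\cD$. For $u\in X$ put
\[
\widehat R_\lambda u=\bigl(R_\lambda u,\ u+\lambda R_\lambda u,\ u(\lambda)\bigr).
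\]
Let $\nu\ne\lambda$, $e\in\tau(\nu)$ and $e_0=(I-Q_\lambda)e\in\tau(\lambda)$. Then $k_{\nu,e}(\lambda)=(e-e_0)/(\nu-\lambda)$, and
\[
(R_\lambda k_{\nu,e})(z)=\frac1{z-\lambda}\Bigl(\frac{Q_ze}{\nu-z}-\frac{Q_z(e-e_0)}{\nu-\lambda}\Bigr)
=\frac{k_{\nu,e}(z)-k_{\lambda,e_0}(z)}{\nu-\lambda}.
\]
Consequently
\begin{equation}\label{Rk}
\widehat R_\lambda k_{\nu,e}=\frac{\hat k_{\nu,e}-\hat k_{\lambda,e_0}}{\nu-\lambda}\in\Gamma_{\rm f}.
\end{equation}
Now let $x$ be a finite sum of vectors $x_{\nu,e}$ with $\nu\ne\lambda$, let $y$ be a finite sum of vectors $x_{\mu,d}$ with $\mu\ne\bar\lambda$, and put $u=Gx$, $v=Gy$. By \eqref{Rk} and Step~1,
\[
0=\Xi(\widehat R_\lambda u,\widehat R_{\bar\lambda}v)=[u,R_{\bar\lambda}v]-[R_\lambda u,v]-\omega(u(\lambda),v(\bar\lambda)).
\]
The last term vanishes by \eqref{compl}. With \eqref{repr} we obtain $(R_\lambda Gx,y)_X=(x,R_{\bar\lambda}Gy)_X$. Both $x$ and $y$ range over dense subspaces of $X$, so
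\[
R_\lambda G=GR_{\bar\lambda}^*.
\]
By Lemma~\ref{lift}, $R_\lambda$ restricts to a bounded operator in $\cK$.

\smallskip\noindent{\bf Step 3.}
By Step~2, $\widehat R_\lambda:\cK\to\cK\times\cK\times\cE$ is bounded. By \eqref{Rk} and density, its range lies in $\overline{\Gamma_{\rm f}}\subset\Gamma$. Hence $(u,u',e)\mapsto u'-\lambda u$ maps $\Gamma$ onto $\cK$.

For $(u,u',e)\in\Gamma$, the difference $(u,u',e)-\widehat R_\lambda(u'-\lambda u)$ belongs to $\Gamma$ and has the form $(v,\lambda v,d)$. By Step~1 it lies in $\Gamma_{\rm f}$. Thus $\Gamma=\overline{\Gamma_{\rm f}}$, and $\Gamma^\circ=\Gamma_{\rm f}^\circ=\Gamma$. So $\Gamma$ is a boundary relation which is regular on $\cD$. By Step~1 its Weyl family is $\tau$ and $\gamma_\tau(\lambda)e=k_{\lambda,e}$. In particular $\Gamma$ is minimal.
\end{proof}

\subsection{Realization by ordinary boundary triples}\label{sec33}

We couple $\Gamma$ to a first order system whose monodromy is the identity for every $\lambda$.

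\begin{proof}[End of the proof of Theorem~\ref{real}]
Each of (ii) and (iii) implies (i), by Proposition~\ref{weyl}. It remains to derive (iii) from (ii).

Let $\Gamma$ be as in (ii). Equip $\cK_1=L^2((-1,1),\cE)$ with the Krein space inner product $\int_{-1}^1\sgn(t)(y(t),v(t))\,dt$. On $H^1=H^1((-1,1),\cE)$ put $Ly=\sgn(t)J\,dy/dt$. Integration by parts gives
\begin{equation}\label{line}
[Ly,v]-[y,Lv]=\omega(y(1),v(1))-\omega(y(-1),v(-1)),\qquad y,v\in H^1.
\end{equation}
Over the Krein space $\cK\times\cK_1$ define
\[
\Gamma'=\bigl\{\bigl((k,y),(k',Ly),y(1)\bigr):y\in H^1,\ (k,k',y(-1))\in\Gamma\bigr\}.
\]
By \eqref{line}, $\Gamma'\subset\Gamma'^\circ$. Conversely, let $((h,v),(h',w),d)\in\Gamma'^\circ$. Testing with $k=k'=0$ and $y(\pm1)=0$ shows that $v\in H^1$ and $w=Lv$. By \eqref{line}, the orthogonality condition then becomes
\[
\Xi\bigl((k,k',y(-1)),(h,h',v(-1))\bigr)+\omega(y(1),v(1)-d)=0.
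\]
The vector $y(1)$ can be chosen independently of $(k,k',y(-1))\in\Gamma$. Hence $d=v(1)$ and $(h,h',v(-1))\in\Gamma^\circ=\Gamma$. Thus $\Gamma'$ is a boundary relation.

Clearly $\Gamma'$ is single-valued and surjective. Its domain is closed, because $\Gamma$ is closed and $y\mapsto y(\pm1)$ is continuous in the graph norm of $L$. Its domain is also an operator: if $k=0$ and $y=0$, then $(0,k',0)\in\Gamma$, so $k'=0$ by Proposition~\ref{weyl}(iii). Therefore $S'=\ker\Gamma'$ is densely defined, and $\Gamma'$ is an ordinary boundary triple for $S'^+=\dom\Gamma'$.

The equation $Ly-\lambda y=w$ is solvable for every $w\in\cK_1$ and every initial value $y(-1)$. Hence $\Gamma'$ is regular on $\cD$. The solutions for $w=0$ are $y(t)=\exp(\lambda(1-|t|)J)\,y(-1)$, and they satisfy $y(1)=y(-1)$. So $\Gamma'$ and $\Gamma$ have the same Weyl family.
\end{proof}

\subsection{Operator functions and uniqueness}

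For bounded operator functions Theorem~\ref{real} takes the following form.

\begin{corollary}\label{opcor}
Let $\tau:\cD\to\cL(\cG)$ be holomorphic with $\tau(\bar\lambda)=\tau(\lambda)^*$, and let $\lambda_0\in\cD$.
\begin{enumerate}
\item[(i)] There are a Krein space $\cK$, a selfadjoint relation $A_0$ in $\cK$ with $\cD\subset\rho(A_0)$, and $\gamma_0\in\cL(\cG,\cK)$, such that \eqref{rep} holds on all of $\cD$ and the vectors $(I+(\lambda-\lambda_0)(A_0-\lambda)^{-1})\gamma_0x$, $\lambda\in\cD$, $x\in\cG$, span a dense subspace of $\cK$.
\item[(ii)] $\tau$ is the Weyl function of an ordinary boundary triple $\{\cG,\Gamma_0,\Gamma_1\}$ with $\cD\subset\rho(\ker\Gamma_0)$, for the adjoint of a densely defined closed symmetric operator in a Krein space.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Gamma$ be any boundary relation with Weyl family $\tau$ which is regular on $\cD$. Put $g(\lambda)x=\gamma_\tau(\lambda)\{x,\tau(\lambda)x\}$ and
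\[
A_0=\{\{k,k'\}:(k,k',\{0,x'\})\in\Gamma\text{ for some }x'\in\cG\}.
\]
This relation is symmetric. Given $h\in\cK$, choose $(k,k',\{x,x'\})\in\Gamma$ with $k'-\lambda k=h$ and subtract $(g(\lambda)x,\lambda g(\lambda)x,\{x,\tau(\lambda)x\})$. This shows $\ran(A_0-\lambda)=\cK$ for all $\lambda\in\cD$. Since $\cD$ is symmetric, also $\ker(A_0^+-\lambda)=\{0\}$. Hence $A_0=A_0^+$ and $\cD\subset\rho(A_0)$. Theorem~\ref{real}(iii) now gives (ii).

Let $\gamma_0=g(\lambda_0)$. The pair $\{g(\lambda)x-\gamma_0x,\ \lambda g(\lambda)x-\lambda_0\gamma_0x\}$ belongs to $A_0$, so
\[
g(\lambda)=(I+(\lambda-\lambda_0)(A_0-\lambda)^{-1})\gamma_0.
\]
By \eqref{gram}, $\tau(\lambda)=\tau(\lambda_0)^*+(\lambda-\bar\lambda_0)\gamma_0^+g(\lambda)$. Setting $\lambda=\lambda_0$ gives $\tau(\lambda_0)^*=\RE\tau(\lambda_0)-i(\operatorname{Im}\lambda_0)\gamma_0^+\gamma_0$, and \eqref{rep} follows. Theorem~\ref{real}(ii) now gives (i).
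\end{proof}

For a meromorphic function the corollary applies with $\cD$ the set of all points of holomorphy. Poles are considered in Corollary~\ref{poles}.

Two boundary relations are \emph{unitarily equivalent} if one is mapped onto the other by $(k,k',e)\mapsto(Uk,Uk',e)$, with a unitary operator $U$ between the Krein spaces.

\begin{proposition}\label{uniq}
Let $\tau\in\cS(\cD,\cG)$. If $\kappa_+(\tau)$ or $\kappa_-(\tau)$ is finite, then the boundary relation in Theorem~\ref{real}{\rm(ii)} is unique up to unitary equivalence. If $\cG$ is separable and infinite dimensional, there is $\beta=\beta^*\in\cL(\cG)$ such that $\tau(\lambda)=\lambda\beta$ has a continuum of pairwise inequivalent minimal realizations, all regular on $\dC$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be minimal and regular, and let $\Gamma_{\rm f}$ be the span of the spaces $N(\mu)$, $\mu\in\cD$, from the proof of Proposition~\ref{weyl}. We first show $\Gamma=\Gamma_{\rm f}^\circ$. The inclusion $\subset$ is clear. Let $(h,h',d)\in\Gamma_{\rm f}^\circ$ and fix $\lambda\in\cD$. After subtracting an element of $\Gamma$ we may assume $h'=\lambda h$. Orthogonality to $N(\bar\lambda)$ gives $d\in\tau(\lambda)$, so after subtracting an element of $N(\lambda)$ we may assume $d=0$. Then $h$ is orthogonal to $\ran\gamma_\tau(\mu)$ for all $\mu\ne\bar\lambda$, and $h=0$ by Proposition~\ref{weyl}(iii).

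Given two such realizations, the pairs $\{\gamma_\tau^{(1)}(\lambda)e,\gamma_\tau^{(2)}(\lambda)e\}$ span a relation with dense domain and dense range. It is isometric by \eqref{gram}, and by continuity where $\lambda=\bar\mu$. If one of $\kappa_\pm(\tau)$ is finite, then up to sign both spaces are Pontryagin spaces of the same index. The closure of such a relation is a unitary operator $U$; see \cite[\S1.4]{ADRS}. It maps $\Gamma^{(1)}_{\rm f}$ onto $\Gamma^{(2)}_{\rm f}$, and hence $\Gamma^{(1)}$ onto $\Gamma^{(2)}$.

For the second assertion write $\cG=\cG_1\times\cG_1$, and let $b\ge0$ be compact and injective in $\cG_1$. Let $\cK$ be $\cG$ with the inner product $(\sigma\cdot,\cdot)$, where $\sigma=\bigl(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\bigr)$. For $0\le s\le1$ the operator $g_s=\diag(b^s,b^{1-s}):\cG\to\cK$ has dense range, and $g_s^+g_s=\bigl(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\bigr)=:\beta$. Put
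\[
\Gamma^{(s)}=\{(g_sx,\ k',\ \{x,g_s^+k'\}):x\in\cG,\ k'\in\cK\}.
\]
The $\Xi$-product of such an element with $(h,h',\{y,y'\})$ is $[k',h-g_sy]-(x,g_s^+h'-y')$. So $\Gamma^{(s)}$ is a boundary relation. It is minimal and regular on $\dC$, and its Weyl function is $\lambda\beta$. An equivalence of $\Gamma^{(s)}$ and $\Gamma^{(t)}$ would satisfy $Ug_s=g_t$. For $s\ne t$ this is impossible, since one of $b^{t-s}$ and $b^{s-t}$ is unbounded.
\end{proof}

The example reflects the known non-uniqueness of Krein space completions; cf.\ \cite{CL03}.

\section{Elliptic PDEs with holomorphic boundary conditions}\label{sec4}

\subsection{Preliminaries and coupling}

Let $\Omega$ and $\ell$ be as in \eqref{ell}, with $a_{jk}=\overline{a_{kj}}$ and $a$ real. The minimal operator $T$ is defined on $H_0^2(\Omega)$ and the Dirichlet operator $T_D$ on $H^2(\Omega)\cap H_0^1(\Omega)$. The adjoint $T^*$ is defined on $\Dm=\{f\in L^2(\Omega):\ell f\in L^2(\Omega)\}$, which we equip with the graph norm.

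Fix $\eta\in\dR\cap\rho(T_D)$ and put $f_D=(T_D-\eta)^{-1}(\ell-\eta)f$ for $f\in\Dm$. Let $\iota_\pm:H^{\pm1/2}(\partial\Omega)\to L^2(\partial\Omega)$ be isomorphisms which turn the duality between these two spaces into the $L^2$ inner product, and let $\partial/\partial\nu_\ell$ be the conormal derivative. By \cite[Proposition 4.1]{B}, which is based on the work of G.~Grubb \cite{G68}, the maps
\[
\Upsilon_0f=\iota_-f|_{\partial\Omega},\qquad\Upsilon_1f=-\iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}
\]
form an ordinary boundary triple for $T^*$ with $\ker\Upsilon_0=\dom T_D$. Its $\gamma$-field and Weyl function are $\gamma(\lambda)=(\Upsilon_0\!\upharpoonright\!\ker(T^*-\lambda))^{-1}$ and $M(\lambda)=\Upsilon_1\gamma(\lambda)$, for $\lambda\in\rho(T_D)$.

From now on $\cG=L^2(\partial\Omega)$ and $\bd f=\{\Upsilon_0f,-\Upsilon_1f\}$. Thus $\bd:\Dm\to\cE$ is bounded and onto, $\ker\bd=\dom T$, and
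\begin{equation}\label{green}
(\ell f,h)-(f,\ell h)=-\omega(\bd f,\bd h),\qquad f,h\in\Dm.
\end{equation}

We also need Krein's formula \cite[\S2.6]{BHS20}. Let $\Theta$ be a closed relation in $\cG$, let $T_\Theta$ be the restriction of $T^*$ given by $\{\Upsilon_0f,\Upsilon_1f\}\in\Theta$, and let $\lambda\in\rho(T_D)$. Then $\lambda\in\rho(T_\Theta)$ if and only if $(\Theta-M(\lambda))^{-1}\in\cL(\cG)$, and in this case
\begin{equation}\label{krein}
(T_\Theta-\lambda)^{-1}=(T_D-\lambda)^{-1}+\gamma(\lambda)(\Theta-M(\lambda))^{-1}\gamma(\bar\lambda)^*.
\end{equation}

The following coupling lemma is known in substance; cf.\ \cite{BK07,DHMS09}.

\begin{lemma}\label{couple}
Let $\cK$ be a Krein space. The formula
\begin{equation}\label{AG}
\wA_\Gamma=\left\{\left\{\binom fk,\binom{\ell f}{k'}\right\}:f\in\Dm,\ (k,k',\bd f)\in\Gamma\right\}
\end{equation}
defines a bijection between the boundary relations $\Gamma\subset\cK\times\cK\times\cE$ and the selfadjoint relations in $L^2(\Omega)\times\cK$ which extend $T$. The relation $\wA_\Gamma$ is an operator if and only if $\ker\Gamma$ is an operator.
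\end{lemma}

\begin{proof}
Identify $T$ with the relation $T\times\{0\}$ in $L^2(\Omega)\times\cK$. Its adjoint is $T^*\times\cK^2$. Since $\bd$ is onto with kernel $\dom T$, formula \eqref{AG} is a bijection between all subspaces $\Gamma$ and all relations lying between these two. The adjoint of such a relation again lies between them. By \eqref{green},
\[
\left[\binom{\ell f}{k'},\binom hv\right]-\left[\binom fk,\binom{\ell h}{v'}\right]=\Xi\bigl((k,k',\bd f),(v,v',\bd h)\bigr).
\]
Hence $(\wA_\Gamma)^+=\wA_{\Gamma^\circ}$, which proves the first assertion. The second follows by putting $f=0$ and $k=0$ in \eqref{AG}.
\end{proof}

\subsection{Linearization of the boundary value problem}\label{sec42}

Let $\tau(\lambda)$, $\lambda\in\cD$, be linear relations in $L^2(\partial\Omega)$. Problem \eqref{bvpint} reads
\begin{equation}\label{bvp}
(\ell-\lambda)f=g,\qquad f\in\Dm,\quad\bd f\in\tau(\lambda).
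\end{equation}
Let $T(\lambda)$ be the restriction of $T^*$ to $\{f\in\Dm:\bd f\in\tau(\lambda)\}$.

\begin{definition}\label{lindef}
A selfadjoint operator $\wA\supset T$ in a Krein space $L^2(\Omega)\times\cK$ is a \emph{linearization} of \eqref{bvp} on $\cD$ if the following holds for every $\lambda\in\cD$.
\begin{enumerate}
\item[(L1)] For each $g\in L^2(\Omega)$, the solutions of \eqref{bvp} are exactly the first components of the solutions of
\begin{equation}\label{lin}
(\wA-\lambda)\binom fk=\binom g0.
\end{equation}
\item[(L2)] $P_\cK\ran(\wA-\lambda)=\cK$.
\end{enumerate}
It is \emph{minimal} if the second components of the solutions of \eqref{lin}, for all $\lambda\in\cD$ and $g\in L^2(\Omega)$, span a dense subspace of $\cK$.
\end{definition}

Condition (L1) is the usual requirement on the \v Straus extensions of $\wA$; cf.\ \cite{CD26}. Condition (L2) is automatic for $\lambda\in\rho(\wA)$. It rules out spectrum produced by the exit space alone.

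If $\tau$ is holomorphic, then so is the family $\dom T(\lambda)=\ker(C(\lambda)\bd)$ in $\Dm$. By Lemma~\ref{hol}(c) there are, locally, holomorphic isomorphisms $\Psi(\lambda)$ from a fixed Hilbert space $Y$ onto $\dom T(\lambda)\subset\Dm$. The Jordan chains and multiplicities of \eqref{bvp} are by definition those of the holomorphic operator function $(\ell-\lambda)\Psi(\lambda)$.

\begin{theorem}\label{main}
The problem \eqref{bvp} has a linearization on $\cD$ if and only if $\tau\in\cS(\cD,L^2(\partial\Omega))$. In this case it has a minimal linearization, and every linearization $\wA$ has the following properties.
\begin{enumerate}
\item[(i)] $\kappa_\pm(\cK)\ge\kappa_\pm(\tau)$, with equality if $\wA$ is minimal. In particular, $\cK$ can be chosen as a Hilbert space, or as a Pontryagin space, if and only if $\kappa_-(\tau)=0$, or $\kappa_-(\tau)<\infty$, respectively.
\item[(ii)] Near every point of $\cD$ there are holomorphic functions $E_1,E_2$, whose values are isomorphisms, such that
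\begin{equation}\label{equiv}
E_1(\lambda)(\wA-\lambda)E_2(\lambda)=\begin{pmatrix}(\ell-\lambda)\Psi(\lambda)&0\\0&I_\cK\end{pmatrix}.
\end{equation}
Here $\dom\wA$ carries the graph norm. Hence, for every $\lambda\in\cD$, the operators $\wA-\lambda$ and $T(\lambda)-\lambda$ have isomorphic kernels and cokernels, and one has closed range, or is Fredholm, if and only if the other does. The eigenvalues of $\wA$ in $\cD$ are those of \eqref{bvp}, with the same partial multiplicities.
\item[(iii)] A point $\lambda\in\cD$ belongs to $\rho(\wA)$ if and only if \eqref{bvp} is uniquely solvable for every $g\in L^2(\Omega)$. The solution is then $f=P_{L^2}(\wA-\lambda)^{-1}\!\upharpoonright_{L^2}g$.
\item[(iv)] A point $\lambda\in\cD\cap\rho(T_D)$ belongs to $\rho(\wA)$ if and only if $(M(\lambda)+\tau(\lambda))^{-1}\in\cL(L^2(\partial\Omega))$, and then \eqref{sol} holds.
\end{enumerate}
\end{theorem}

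\begin{proof}
{\bf Step 1.}
By Lemma~\ref{couple}, every selfadjoint extension of $T$ in $L^2(\Omega)\times\cK$ has the form $\wA_\Gamma$. For this extension \eqref{lin} means
\[
(\ell-\lambda)f=g\qquad\text{and}\qquad(k,\lambda k,\bd f)\in\Gamma.
\]
Since $\bd$ is onto, (L1) says that $\tau$ is the Weyl family of $\Gamma$, and (L2) says that $\Gamma$ is regular on $\cD$. For the same reason, $\wA_\Gamma$ is minimal if and only if $\Gamma$ is minimal.

Thus, by Proposition~\ref{weyl}(i), a linearization can exist only if $\tau\in\cS(\cD,\cG)$. Conversely, for such $\tau$ Theorem~\ref{real} provides a minimal regular $\Gamma$ with Weyl family $\tau$. Its kernel is an operator by Proposition~\ref{weyl}(iii), so $\wA_\Gamma$ is a minimal linearization. Assertion (i) follows from Proposition~\ref{weyl}(ii) and (iii).

\smallskip\noindent{\bf Step 2.}
Let $\wA=\wA_\Gamma$ be a linearization and put $F(\lambda)=P_\cK(\wA-\lambda):\dom\wA\to\cK$. By (L2) and Lemma~\ref{hol}, $F$ has locally a holomorphic right inverse $F^r$. The map
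\[
\widetilde\Psi(\lambda)y=\binom{\Psi(\lambda)y}{\gamma_\tau(\lambda)\bd\Psi(\lambda)y},\qquad y\in Y,
\]
is a bijection of $Y$ onto $\ker F(\lambda)$. By Proposition~\ref{weyl}(i) it is holomorphic, also in the graph norm, because $\wA$ acts on its two components as $\ell$ and as multiplication by $\lambda$. Therefore
\[
E_2(\lambda)=\bigl(\widetilde\Psi(\lambda),F^r(\lambda)\bigr):Y\times\cK\to\dom\wA
\]
is a holomorphic family of isomorphisms. With $B(\lambda)=P_{L^2}(\wA-\lambda)F^r(\lambda)$ we have
\[
(\wA-\lambda)E_2(\lambda)=\begin{pmatrix}(\ell-\lambda)\Psi(\lambda)&B(\lambda)\\0&I_\cK\end{pmatrix}.
\]
So \eqref{equiv} holds with $E_1=\bigl(\begin{smallmatrix}I&-B\\0&I\end{smallmatrix}\bigr)$. The other statements in (ii) concern properties which are invariant under such an equivalence.

\smallskip\noindent{\bf Step 3.}
By \eqref{equiv}, $\wA-\lambda$ is bijective if and only if $T(\lambda)-\lambda$ is bijective. Together with (L1) this gives (iii). Assertion (iv) follows from (iii) and \eqref{krein} with $\Theta=-\tau(\lambda)$.
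\end{proof}

\begin{remark}
(a) The minimal linearization is given by \eqref{model} and \eqref{AG}. If the values of $\tau$ are bounded operators, then $C(z)\{x,x'\}=x'-\tau(z)x$ identifies $\cK$ with a space of holomorphic $L^2(\partial\Omega)$-valued functions on $\cD$, and
\[
\wA\binom fu=\binom{\ell f}{v},\qquad
v(z)=zu(z)+\iota_+\frac{\partial f_D}{\partial\nu_\ell}\Big|_{\partial\Omega}-\tau(z)\,\iota_-f|_{\partial\Omega}.
\]
The domain consists of all $f\in\Dm$, $u\in\cK$ for which $v\in\cK$.

(b) By Proposition~\ref{uniq}, a minimal linearization is unique up to a unitary transformation of $\cK$ if $\kappa_+(\tau)$ or $\kappa_-(\tau)$ is finite, but not in general.

(c) The operator in \cite[Theorem 4.2]{B} has the form \eqref{AG}, with $\Gamma$ regular on $\cO\cup\cO^*$. It is therefore selfadjoint, and satisfies (ii)--(iv) on that set, without the invertibility hypothesis made there. That hypothesis can fail everywhere. For $\tau=-M$ every point of $\rho(T_D)$ is an eigenvalue of \eqref{bvp}, and hence of every linearization on $\rho(T_D)$.

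(d) Only the abstract properties of the boundary triple were used. The results of this subsection hold for every densely defined closed symmetric operator with equal deficiency indices in a Hilbert space.
\end{remark}

The next corollary describes $\wA$ at isolated singularities which need not belong to $\cD$, for instance at poles of $\tau$ of arbitrary rank.

\begin{corollary}\label{poles}
Let $\wA$ be a minimal linearization and assume that $\cU=\rho(\wA)\cap\cD$ meets every component of $\cD$. Then $L^2(\Omega)$ and the spaces $(\wA-\mu)^{-1}L^2(\Omega)$, $\mu\in\cU$, span a dense subspace of $L^2(\Omega)\times\cK$. If $\cU$ contains a punctured neighborhood of $p\in\dC$, then $(\wA-\lambda)^{-1}$ and $(T(\lambda)-\lambda)^{-1}$ have the same type of singularity at $p$: removable, a pole of the same order, or essential.
\end{corollary}

\begin{proof}
For $\mu\in\cU$ we have $P_\cK(\wA-\mu)^{-1}L^2(\Omega)=\ran\gamma_\tau(\mu)$. So the density follows from Proposition~\ref{weyl}(iii), and it remains true if $\mu=p,\bar p$ are omitted. Let $v,w$ belong to this smaller span. The resolvent identity expresses $[(\wA-\lambda)^{-1}v,w]$ as a finite linear combination of constants and of functions $((T(\lambda)-\lambda)^{-1}g,h)$, with coefficients holomorphic at $p$. Hence, if the Laurent coefficients of $(T(\lambda)-\lambda)^{-1}$ of index less than $-m$ vanish for some $m\ge0$, so do those of $(\wA-\lambda)^{-1}$. The converse follows by compression.
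\end{proof}

Holomorphy of $\tau$ can be checked without computing $\tau$.

\begin{lemma}\label{crit}
Let $T\subset T(\lambda)\subset T^*$ be operators with $T(\bar\lambda)=T(\lambda)^*$, $\lambda\in\cD$. Assume that near each point of $\cD$ there is a holomorphic scalar function $\zeta$ such that $(T(\lambda)-\zeta(\lambda))^{-1}$ is holomorphic with values in $\cL(L^2(\Omega))$. Then $\tau(\lambda)=\bd(\dom T(\lambda))$ belongs to $\cS(\cD,\cG)$, and $\dom T(\lambda)=\{f\in\Dm:\bd f\in\tau(\lambda)\}$.
\end{lemma}

\begin{proof}
The last statement holds because $\ker\bd\subset\dom T(\lambda)$, and $\tau(\bar\lambda)=\tau(\lambda)^*$ follows from \eqref{green}. The function $W=(T(\cdot)-\zeta)^{-1}$ satisfies $\ell W=I+\zeta W$, so it is holomorphic with values in $\cL(L^2(\Omega),\Dm)$. Hence $\Pi(\lambda)=W(\lambda)(\ell-\zeta(\lambda))$ is a holomorphic projection in $\Dm$ onto $\dom T(\lambda)$. It is the identity on $\ker\bd$. Therefore $P(\lambda)\bd=\bd\Pi(\lambda)$ defines a holomorphic projection $P(\lambda)$ in $\cE$ onto $\tau(\lambda)$.
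\end{proof}

This yields a global description of the generalized resolvents of $T$ with Krein exit spaces.

\begin{corollary}\label{genres}
For $R:\cD\to\cL(L^2(\Omega))$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R(\lambda)=P_{L^2}(\wA-\lambda)^{-1}\!\upharpoonright_{L^2}$ for a selfadjoint extension $\wA$ of $T$ in a Krein space $L^2(\Omega)\times\cK$ with $\cD\subset\rho(\wA)$.
\item[(ii)] $R$ is holomorphic, $R(\bar\lambda)=R(\lambda)^*$, and $R(\lambda)(T-\lambda)f=f$ for all $f\in\dom T$ and $\lambda\in\cD$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). For $f\in\dom T$ and $g\in L^2(\Omega)$ we have $(R(\lambda)g,(T-\bar\lambda)f)=(g,f)$, so $(T^*-\lambda)R(\lambda)=I$. Hence the operators $T(\lambda)=R(\lambda)^{-1}+\lambda$ satisfy the assumptions of Lemma~\ref{crit} with $\zeta(\lambda)=\lambda$. Now apply Theorem~\ref{main}(iii).
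\end{proof}

\subsection{An example: Robin conditions with a holomorphic coefficient}

Assume that the $a_{jk}$ are real. Let $\theta:\cD\to\cL(L^2(\partial\Omega))$ be holomorphic with $\theta(\bar\lambda)=\theta(\lambda)^*$, and consider
\begin{equation}\label{robin}
(\ell-\lambda)f=g,\qquad f\in H^1(\Omega),\qquad\frac{\partial f}{\partial\nu_\ell}\Big|_{\partial\Omega}=\theta(\lambda)f|_{\partial\Omega}.
\end{equation}
This condition involves the conormal derivative of $f$ itself and not that of $f_D$. When it is written in the form \eqref{bvp}, the relation $\tau(\lambda)$ is never an everywhere defined operator, because the traces of $f$ lie in $H^{1/2}(\partial\Omega)$. So \eqref{robin} is not covered by \cite[Theorem 4.2]{B}.

\begin{theorem}
The problem \eqref{robin} has a minimal linearization $\wA$ on $\cD$, and $\wA-\lambda$ is Fredholm of index zero for every $\lambda\in\cD$. In each component of $\cD$, either all points are eigenvalues, or the spectrum of $\wA$ consists of isolated eigenvalues of finite algebraic multiplicity. These are exactly the eigenvalues of \eqref{robin}.
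\end{theorem}

\begin{proof}
Let $T(\lambda)$ be the operator associated with the form
\[
\mathfrak t_\lambda[f,h]=\sum_{j,k=1}^n(a_{jk}\partial_kf,\partial_jh)+(af,h)-(\theta(\lambda)f|_{\partial\Omega},h|_{\partial\Omega}),\qquad f,h\in H^1(\Omega).
\]
For every $\varepsilon>0$ we have $\|f|_{\partial\Omega}\|^2\le\varepsilon\|f\|_{H^1}^2+C_\varepsilon\|f\|^2$. Hence, for $\lambda$ in a compact subset of $\cD$, there are $c,\delta>0$ with $\RE\mathfrak t_\lambda[f,f]+c\|f\|^2\ge\delta\|f\|_{H^1}^2$. By the Lax--Milgram lemma and Rellich's theorem, $(T(\lambda)+c)^{-1}$ is compact and holomorphic in the interior of that set. Moreover $T(\lambda)^*=T(\bar\lambda)$ and $T\subset T(\lambda)\subset T^*$, and \eqref{robin} is the equation $(T(\lambda)-\lambda)f=g$. So Lemma~\ref{crit} and Theorem~\ref{main} apply. The spectral assertions follow from Theorem~\ref{main}(ii) and the analytic Fredholm theorem, applied locally to $I-(\lambda+c)(T(\lambda)+c)^{-1}$.
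\end{proof}

For instance, $\theta(\lambda)=e^\lambda I$ arises from the heat equation $u_t+\ell u=0$ with the delayed boundary condition $(\partial u/\partial\nu_\ell)(t)=u(t-1)$. This function is not of bounded type in the upper half-plane. The forms $\mathfrak t_\lambda$, $\lambda\le0$, are uniformly bounded below, so sufficiently negative $\lambda$ are not eigenvalues. Hence $\wA$ has purely discrete spectrum, and this spectrum is the set of all eigenvalues of the delay problem in $\dC$.

\end{document}
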